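\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\mf}{\mathfrak}

\begin{document}
\title[Ricci-flat homogeneous Finsler spaces]{Ricci-flat homogeneous Finsler spaces are locally Minkowskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Ricci-flat homogeneous Finsler space is locally Minkowskian. This extends the theorem of Alekseevskii and Kimel'fel'd to Finsler geometry, with no assumption on reversibility, S-curvature or the type of the metric. We also classify the homogeneous spaces which admit invariant Finsler metrics of non-negative Ricci curvature. They are those which admit invariant Riemannian metrics of non-negative sectional curvature. For negative Ricci curvature the two geometries differ: $SL(2,\mathbb{R})$ and $\mathrm{Sol}$ carry left invariant Finsler metrics with this property, although they carry no such Riemannian metrics.
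\end{abstract}
\maketitle

\section{Introduction}

The Ricci curvature $\Ric(y)$ of a Finsler manifold $(M,F)$ is the trace of the Riemann curvature $R_y$ of its geodesic spray. The metric is {\it Einstein} if $\Ric=\lambda F^2$, and {\it Ricci-flat} if $\Ric=0$. S.S. Chern asked whether every manifold carries an Einstein Finsler metric (see \cite{BR2004}). For a homogeneous space one asks for invariant solutions, and the Ricci-flat case is the first to be understood.

In Riemannian geometry, D.V. Alekseevskii and B.N. Kimel'fel'd proved that Ricci-flat homogeneous spaces are flat \cite{AK1975}. To our knowledge, the Finsler analog has been known only for special metrics or special groups. The Randers case reduces to the Riemannian one by navigation \cite{BR2004,De2012}. Z. Yan and S. Deng treated $(\alpha,\beta)$-metrics with vanishing S-curvature \cite{YD2016}. L. Huang proved that the Ricci curvature of a left invariant Finsler metric on a non-Abelian nilpotent group takes both signs \cite{Hu2015-2}. M. Xu extended Huang's curvature formulae to left invariant sprays, and observed that this rigidity is lost there, since the canonical spray of a Heisenberg group has zero curvature \cite{Xu2021}.

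Our main result settles the Finsler case (see Section \ref{section-4-4} for its proof).\bigskip

\noindent
{\bf Theorem A}\quad{\it Let $(M,F)$ be a connected homogeneous Finsler space. If $\Ric=0$, then $F$ is locally Minkowskian. The same conclusion holds if $\Ric\geq0$ and the universal cover of $M$ is contractible.}
\bigskip

The proof depends on the following classification (see Section \ref{section-3-3}).\bigskip

\noindent
{\bf Theorem B}\quad{\it Let the connected Lie group $G$ act effectively on $M=G/H$, where $H$ is compact. Then the following are equivalent:
\begin{enumerate}
\item $M$ admits a $G$-invariant Finsler metric with $\Ric\geq0$;
\item $\mf g=\mf u\ltimes\mf a$, where $\mf a$ is an Abelian ideal and $\mf u$ is a compact Lie algebra which acts on $\mf a$ by skew-symmetric maps for some inner product;
\item $M$ admits a $G$-invariant Riemannian metric with non-negative sectional curvature.
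\end{enumerate}}
\bigskip

For Riemannian metrics, both theorems follow from the Cheeger--Gromoll splitting theorem \cite{CG1971,Be1978}. That route is not available here. The Finsler splitting theorem of S. Ohta \cite{Oh2015} assumes a bound on the weighted Ricci curvature, which involves the S-curvature. Moreover, no isometric product can be expected, as Minkowski spaces already show.

We argue in three steps. Firstly, the Riemann curvature vanishes along every line. This restricts the growth of Killing fields along lines, and a compactness argument transfers the restriction to the whole adjoint representation, which gives Theorem B. Secondly, when $\Ric=0$, a Killing field $X$ with compact adjoint orbit produces a Ricci-flat {\it Riemannian} metric $g_X$. These metrics are not known beforehand to be homogeneous, but by varying $X$ we can still exclude a compact factor of the universal cover. Finally, on the groups which remain, every line is a helix. We show that the asymptotic direction identifies the set of lines through a point with a sphere, so all geodesics are lines.

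Theorem B has no counterpart for negative Ricci curvature. J. Milnor showed that neither $SL(2,\mathbb{R})$ nor the three-dimensional solvable group $\mathrm{Sol}=E(1,1)$ has a left invariant Riemannian metric with $\Ric<0$ \cite{Mi1976}. In Section \ref{section-5} we prove\bigskip

\noindent
{\bf Theorem C}\quad{\it The Lie groups $SL(2,\mathbb{R})$ and $\mathrm{Sol}$ admit reversible left invariant Finsler metrics with $\Ric<0$.}
\bigskip

As an application of Theorem A, we determine the invariant Einstein Finsler metrics on a noncompact $G/H$ when $\mf g$ has a nonzero bounded adjoint orbit (Corollary \ref{cor}). The general classification of homogeneous Einstein Finsler metrics with $\lambda\neq0$ is not settled here. Nor do we add to the Landsberg problem, the other Finsler question discussed in \cite{Xu2021}, which has now been solved in dimensions at least four (see \cite{LL2026}).

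Section 2 collects the facts we need. Section 3 treats non-negative Ricci curvature, Section 4 the Ricci-flat case, and Section 5 the examples with negative Ricci curvature.

\section{Preliminaries}

\subsection{Ricci curvature and lines}
Finsler metrics are smooth and strongly convex on $TM\backslash0$, and need not be reversible. Manifolds are connected, of dimension $n\geq2$. Our general references are \cite{BCS2000,Sh2001,Sh2001-2}.

Put $L=\tfrac12F^2$ and denote by $g_y$ the fundamental tensor. In standard local coordinates, the spray coefficients and the Ricci curvature are given by
\begin{eqnarray}
2g_{il}\mathbf{G}^i&=&L_{x^ky^l}y^k-L_{x^l},\label{spray}\\
\Ric&=&2\mathbf{G}^i_{x^i}-y^j\mathbf{G}^i_{x^jy^i}
+2\mathbf{G}^j\mathbf{G}^i_{y^jy^i}-\mathbf{G}^i_{y^j}\mathbf{G}^j_{y^i}.\label{ricci}
\end{eqnarray}

Geodesics have unit speed unless stated otherwise. Along a geodesic $c$, linear parallel translation preserves $g_{\dot c}$, the operator $R_{\dot c}$ is self-adjoint, and Jacobi fields satisfy $J''+R_{\dot c}J=0$. A Killing field $X$ restricts to a Jacobi field $J_X$. For two Killing fields we have
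\begin{equation}\label{wronskian}
g_{\dot c}(J_X',J_Y)=g_{\dot c}(J_X,J_Y')\quad\mbox{when }[X,Y]=0.
\end{equation}
Indeed, the difference of the two sides is the symplectic product of the complete liftings of $X$ and $Y$. Up to sign, this is the Poisson bracket of the momenta $g_y(y,X)$ and $g_y(y,Y)$, i.e., the momentum of $[X,Y]$.

A {\it line} is a geodesic $c:\mathbb{R}\to M$ with $d(c(s),c(t))=t-s$ for all $s<t$. The next lemma is classical.

\begin{lemma}\label{lemma-line}
If $\Ric\geq0$, then $R_{\dot c}=0$ along every line $c$. So each Jacobi field along $c$ is an affine function of $t$ in a parallel frame, and it is parallel if it is bounded.
\end{lemma}
\begin{proof}
A line has no conjugate points. Green's limit construction \cite{Gr1958}, which only uses the Jacobi equation, gives a self-adjoint solution of $U'+U^2+R_{\dot c}=0$ on $\dot c^\perp$, defined for all $t$. Its trace satisfies $u'+u^2/(n-1)\leq0$. If $u$ were nonzero somewhere, it would blow up in finite forward or backward time. So $u=0$ and $\tr U^2+\Ric(\dot c)=0$. Hence $U=0$ and $R_{\dot c}=0$.
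\end{proof}

We will use the following known results.
\begin{itemize}
\item {\it Cheeger--Gromoll} \cite{CG1971}. A complete Riemannian manifold with $\Ric\geq0$ and a cocompact isometry group is a Riemannian product $Y\times\mathbb{R}^j$ with $Y$ compact. Its isometry group is the product of those of the two factors.
\item {\it Akbar-Zadeh} \cite{AZ1988,Sh2001}. A complete Finsler metric with zero Riemann curvature is locally Minkowskian if its Cartan tensor and the vertical derivative of that tensor are bounded on the unit tangent bundle.
\item {\it Shen} \cite{Sh2001-2}. Let $V$ be the Legendre dual of a closed one-form of unit length. Then $V$ is a geodesic field, and $\Ric(V)$ equals the Ricci curvature of the Riemannian metric $g_V$ in the direction $V$.
\end{itemize}

\subsection{Homogeneous Finsler space}
The connected isometry group of a Finsler manifold is a Lie group with compact isotropy subgroups, and a homogeneous Finsler space is forward and backward complete \cite{De2012}. So we consider an invariant metric $F$ on $M=G/H$, with $G$ and $H$ as in Theorem B. Put $o=eH$, and regard the elements of $\mf g$ as Killing fields. The Killing form $B$ of $\mf g$ is negative definite on $\mf h$. We write $\mf g=\mf h+\mf m$, where $\mf m=T_oM$ is the $B$-orthogonal complement of $\mf h$.

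Fix an $\Ad(H)$-invariant Euclidean norm $|\cdot|$ on $\mf g$. It determines an invariant Riemannian metric, to which $F$ and all the $g_y$ are uniformly equivalent. The length of $X\in\mf g$ at the point $\gamma o$, $\gamma\in G$, is $|(\Ad(\gamma^{-1})X)_{\mf m}|$.

Let $S\subset T_oM$ be the indicatrix, and let $c_y$ be the geodesic with $\dot c_y(0)=y\in S$. We denote by $\mathcal{L}$ the compact set of all $y\in S$ for which $c_y$ is a line.

\subsection{Spray vector field}\label{section-2-3}
Suppose $H$ is trivial. The spray vector field $\eta$ and the connection operator $N$ of L. Huang \cite{Hu2015-1} are defined for $y\in\mf g\backslash\{0\}$ by
\begin{equation}\label{eta}
g_y(\eta(y),u)=g_y(y,[u,y]),\qquad N_y(v)=\tfrac12D\eta(y,v)-\tfrac12[y,v].
\end{equation}
By \cite[Theorem D]{Xu2021}, a curve is a geodesic iff its velocity, left translated to $e$, is an integral curve of $-\eta$. Taking the trace in the Riemann curvature formula of \cite[Corollary 4.1]{Xu2021}, we get
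\begin{equation}\label{ricci-N}
\Ric=D_\eta(\tr N)-\tr N^2,
\end{equation}
where $D_\eta$ is the derivative along the vector field $\eta$.

The Legendre transformation $p=g_y(y,\cdot)$ changes $\dot y=-\eta(y)$ to $\dot p=p\circ\ad(y)$. Since $\partial y/\partial p$ is symmetric, the divergence of this equation on $\mf g^*\backslash\{0\}$ is $\tr\ad(y)$. The flow preserves $F$. So for unimodular $G$, the flow of $-\eta$ preserves a smooth positive measure on $S$.

\section{Invariant metric with non-negative Ricci curvature}

In Sections 3.1 and 3.2, $F$ is an invariant Finsler metric on $G/H$ with $\Ric\geq0$.

\subsection{From lines to the whole group}
The first lemma is a version of the usual uniformity argument for subadditive functions (compare \cite{Sc1998}).

\begin{lemma}\label{lemma-sub}
Let $\phi:G\to[0,\infty)$ be continuous, zero on $H$, and subadditive, i.e., $\phi(\gamma\gamma')\leq\phi(\gamma)+\phi(\gamma')$. Suppose $\phi(\gamma_t)/t\to0$ as $t\to+\infty$ for every line $c_y(t)=\gamma_to$, $y\in\mathcal{L}$. Then $\phi(\gamma^m)/m\to0$ as $m\to+\infty$ for every $\gamma\in G$.
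\end{lemma}
\begin{proof}
The function $\phi$ is $H$-bi-invariant. So $\delta(\gamma o,\gamma'o)=\phi(\gamma^{-1}\gamma')$ is a continuous $G$-invariant function on $M\times M$, and it satisfies the triangle inequality.

Fix $\epsilon>0$. Since $\mathcal{L}$ is compact, it has an open neighborhood $\mathcal{U}\subset S$ for which the following holds with some $T\geq1$: each $y\in\mathcal{U}$ satisfies $\delta(o,c_y(t))<\epsilon t$ for some $t\in[1,T]$. After enlarging $T$, we may assume that $y\in\mathcal{U}$ whenever $c_y$ is minimizing on $[-T,T]$.

Let $c:[0,l]\to M$ be minimizing. For $T\leq s\leq l-T$, the vector $\dot c(s)$ is a $G$-translate of a vector in $\mathcal{U}$. So we can move from $s$ to some $s+t$, with $1\leq t\leq T$ and $\delta(c(s),c(s+t))<\epsilon t$. Starting at $T$ and repeating this until we pass $l-T$, we obtain
$$\delta(c(0),c(l))\leq\epsilon l+2\max\{\delta(o,x)\,|\,d(o,x)\leq T\}.$$
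This also holds when $l<2T$. Since $d(o,\gamma^mo)\leq m\,d(o,\gamma o)$ and $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma-R}
For every $\gamma\in G$, all eigenvalues of $\Ad(\gamma)$ have absolute value one. Consequently, $G$ preserves an inner product on each irreducible subquotient of its adjoint representation, and the Levi factor of $\mf g$ is compact.
\end{lemma}
\begin{proof}
Let $\gamma_to$ be a line through $o$, and put $X_t=\Ad(\gamma_t^{-1})X$ for $X\in\mf g$. By Lemma \ref{lemma-line}, the $\mf m$-component of $X_t$ is $O(t)$. Since $B(X_t,X_t)$ is constant and $B$ is definite on $\mf h$, the $\mf h$-component is $O(t)$ as well. So Lemma \ref{lemma-sub} applies to
$$\phi(\gamma)=\max\{0,\log\|\Ad(\gamma^{-1})\|\}.$$
It shows that the spectral radius of $\Ad(\gamma^{-1})$ is at most one. Applying this to both $\gamma$ and $\gamma^{-1}$ proves the first claim.

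The second claim follows by Burnside's argument. The image of $G$ in an irreducible subquotient spans a semisimple associative algebra, on which the trace form is nondegenerate. Choose a basis of this algebra inside the image of $G$. Pairing with it gives linear coordinates which are bounded on the image, because all elements of the image have bounded trace. So the image is relatively compact and preserves an inner product. In particular, this applies to the simple ideals of $\mf g$ modulo its radical.
\end{proof}

\subsection{The nilradical}
Let $\mf r$ be the radical of $\mf g$ and $\mf n$ its nilradical. Recall that $[\mf g,\mf r]\subset\mf n$. We have $\mf n\cap\mf h=0$, because $B$ vanishes on $\mf n$.

\begin{lemma}\label{lemma-nil}
The ideal $\mf n$ is Abelian and has an $\Ad(G)$-invariant inner product.
\end{lemma}
\begin{proof}
Let $\mf b$ be the ideal of all $Z\in\mf n$ with bounded adjoint orbit. For $Y\in\mf n$ and $Z\in\mf b$, the polynomial $e^{t\,\ad(Y)}Z$ is bounded, so $[\mf n,\mf b]=0$. It is therefore enough to prove $\mf b=\mf n$.

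Otherwise, choose an ideal $\mf c$ with $\mf b\subsetneq\mf c\subset\mf n$ and $\mf c/\mf b$ irreducible. The group $G$ preserves an inner product on $\mf b$, and by Lemma \ref{lemma-R} also one on $\mf c/\mf b$. The linear sections of $\mf c\to\mf c/\mf b$ form a Euclidean affine space $\mathcal{E}$, modelled on $\mathrm{Hom}(\mf c/\mf b,\mf b)$, on which $G$ acts isometrically. Choose $s_0\in\mathcal{E}$ fixed by $H$, and put $\phi(\gamma)=|\gamma^{-1}s_0-s_0|$.

We claim that $\phi$ is bounded along each line $\gamma_to$ through $o$. For $Z\in\mf b$, the Jacobi field $J_Z$ is bounded, hence parallel. For $Y\in\mf c$, the image of $\Ad(\gamma_t^{-1})Y$ in $\mf c/\mf b$ is bounded. Therefore $J_Y(t)$ stays at bounded distance from the parallel subspace $\{J_Z(t)\,|\,Z\in\mf b\}$. Since $J_Y$ is affine in $t$, we get $J_Y'=J_Z$ for some $Z\in\mf b$. Now $[Y,Z]=0$, and (\ref{wronskian}) gives
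$$g_{\dot c}(J_Y',J_Y')=g_{\dot c}(J_Y',J_Z)=g_{\dot c}(J_Y,J_Z')=0.$$
So $J_Y$ is bounded. As $\mf c\cap\mf h=0$, the vector $\Ad(\gamma_t^{-1})Y$ is bounded, which proves the claim.

A one-parameter group of Euclidean motions either has a fixed point or moves points away at a linear rate. By Lemma \ref{lemma-sub}, each one-parameter subgroup of $G$ has a fixed point in $\mathcal{E}$. By orthogonal projection, it has one in every affine subspace that it preserves.

The ideal $\mf n$ acts on $\mf b$ and $\mf c/\mf b$ by nilpotent skew-symmetric maps, i.e., by zero. So it acts on $\mathcal{E}$ by translations, and thus trivially. The quotient $\mf g/\mf n$ is the sum of its center and a compact semisimple ideal. Start with the fixed subspace of the semisimple ideal, and pass successively to the fixed subspaces of the vectors in a basis of the center. This yields a point of $\mathcal{E}$ fixed by $G$. Thus $\mf c\cong\mf b\oplus\mf c/\mf b$ as a representation, and all orbits in $\mf c$ are bounded. This contradicts $\mf c\neq\mf b$.
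\end{proof}

\subsection{Proof of Theorem B}\label{section-3-3}
Obviously (3) implies (1).

Assume (1), and put $\mf a=[\mf g,\mf n]$. By Lemma \ref{lemma-nil}, $\mf a$ is an Abelian ideal on which $G$ acts orthogonally, without nonzero fixed vectors. Let $\mf k$ be a Levi factor. It is compact by Lemma \ref{lemma-R}. Since $[\mf g,[\mf g,\mf r]]\subset\mf a$, the algebra $\mf q=\mf r/\mf a$ is nilpotent of step at most two, and $\mf k$ acts trivially on it. So $\mf g/\mf a=\mf k\oplus\mf q$.

Firstly, we prove that $\mf q$ is Abelian. Let $\mf g_1$ be the preimage of the center of $\mf q$ under the projection $\mf g\to\mf q$. It contains $[\mf g,\mf g]$, and every $X$ for which $\ad(X)$ is semisimple. In particular it contains $\mf h$.

Suppose $\mf g_1\neq\mf g$, and choose a nonzero $p\in\mf g^*$ vanishing on $\mf g_1$. Then $p$ defines a closed invariant one-form on $M$, which we scale to unit length. Its Legendre dual $V$ is an invariant vector field, and $g_V$ is an invariant Riemannian metric. For this metric, $V$ is locally a unit gradient, with constant divergence. Shen's result and the Bochner formula give
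$$0\leq\Ric(V)=-V(\mathrm{div}\,V)-|\nabla V|^2=-|\nabla V|^2.$$
So the flow of $V$ preserves $g_V$. This flow is $\gamma H\mapsto\gamma\exp(ty)H$, where $y=V(o)\in\mf m$ is fixed by $\Ad(H)$. The map $\ad(y)$ vanishes on $\mf h$, hence preserves $\mf m$, and it is skew-symmetric on $\mf m$ for $g_y$. Thus $\ad(y)$ is semisimple and $y\in\mf g_1$. This contradicts $p(y)=1$.

Secondly, we find a subalgebra complementary to $\mf a$. The centralizer of $\mf k$ in $\mf r$ maps onto $\mf q$. So does a Cartan subalgebra $\mf q'$ of this centralizer, since $\mf q$ is nilpotent. The action of $\mf q'$ on $\mf q'\cap\mf a$ is both nilpotent and skew-symmetric. So $\mf q'\cap\mf a$ is centralized by $\mf k+\mf q'+\mf a=\mf g$, and it must be zero. Then $\mf u=\mf k\oplus\mf q'$ satisfies (2).

Finally, assume (2). Moving the $\mf u$-fixed vectors of $\mf a$ into $\mf u$, we may assume that there are none. The subalgebras complementary to $\mf a$ are the graphs of the one-cocycles $\mf u\to\mf a$. They form an affine space, on which the compact group $H$ has a fixed point. So we may assume that $\mf u$ is $\Ad(H)$-invariant. The normalizer of $\mf u$ in $\mf g$ is $\mf u$ itself, so
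\begin{equation}\label{structure}
\mf g=\mf u\ltimes\mf a,\qquad \mf h\subset\mf u.
\end{equation}
Take an $\ad(\mf u)$-invariant inner product on $\mf g$ with $\mf u\perp\mf a$, and average it over $H$. The corresponding left invariant metric on $G$ is right $H$-invariant. It is locally the product of a bi-invariant metric and a Euclidean one, so it has non-negative sectional curvature. By O'Neill's formula, the same is true for the quotient metric on $G/H$. This proves (3).\qed

\section{Ricci-flat invariant metric}

\subsection{Riemannian metric defined by a Killing field}
The first part of the next lemma is a Finsler form of Bochner's argument for Killing fields.

\begin{lemma}\label{lemma-Bochner}
Let $(M,F)$ be a Finsler manifold with $\Ric\leq0$, and $X\neq0$ a Killing field such that $F(X)$ attains its maximum.
\begin{enumerate}
\item The function $F(X)$ is constant, the one-form $\xi=g_X(X,\cdot)$ is closed, and $\Ric(X)=0$.
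\item If $F$ is Ricci-flat, then the Riemannian metric $g_X$ is Ricci-flat.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Near a point where $X\neq0$, choose coordinates with $X=\partial_{x^1}$. Then $L$ does not depend on $x^1$. Put $f(x)=L(x,X)$ and $\omega_{jl}=\partial_j\xi_l-\partial_l\xi_j$, where $\xi_l=L_{y^l}(x,X)$. Evaluating (\ref{spray}) and its $y^j$-derivative at $y=X$, we get
$$2\mathbf{G}^i=-g^{il}f_{x^l},\qquad
2g_{il}\mathbf{G}^i_{y^j}=\omega_{jl}-2L_{y^iy^jy^l}\mathbf{G}^i.$$
The second term in (\ref{ricci}) vanishes at $y=X$. So for some smooth functions $b^i$,
\begin{equation}\label{Bochner}
g^{ij}f_{x^ix^j}+b^if_{x^i}=\tfrac14g^{ij}g^{kl}\omega_{ik}\omega_{jl}-\Ric(X)\geq0.
\end{equation}
By the strong maximum principle, the closed set where $f$ attains its maximum is also open. So $f$ is a positive constant, and (\ref{Bochner}) gives $\omega=0$ and $\Ric(X)=0$.

(2) Denote by $a_{ij}(x)$ the coefficients of $g_X$, and by $\Gamma^i_{jk}(x)$ its Christoffel symbols. For $y=X+v$ we have
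$$L=f+\xi_iv^i+\tfrac12a_{ij}v^iv^j+O(|v|^3).$$
Nothing depends on $x^1$, so $y^k\partial_{x^k}$ may be replaced by $v^k\partial_{x^k}$ in both (\ref{spray}) and (\ref{ricci}). Since $df=0$ and $d\xi=0$, the first two terms of $L$ make no contribution to (\ref{spray}). Hence
$$2\mathbf{G}^i(x,X+v)=\Gamma^i_{jk}v^jv^k+O(|v|^3).$$
Inserting this in (\ref{ricci}) gives
$$\Ric(X+v)=\big(\partial_i\Gamma^i_{jk}-\partial_j\Gamma^i_{ik}
+\Gamma^l_{jk}\Gamma^i_{il}-\Gamma^i_{jl}\Gamma^l_{ik}\big)v^jv^k+O(|v|^3).$$
The quadratic term is the Ricci tensor of $g_X$, which proves (2).
\end{proof}

\subsection{Excluding the compact factor}\label{section-4-2}
Let $M=G/H$ be simply connected, with an invariant metric satisfying $\Ric\geq0$. In (\ref{structure}), write $\mf u=\mf k\oplus\mf z$, with $\mf k$ compact semisimple and $\mf z$ Abelian. The universal cover of $G$ is $\mf a\rtimes(K\times\mf z)$, where $K$ is compact. Its isotropy subgroup $\widetilde H$ is connected, so it lies in $K\times\mf z$.

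Choose a complement $\mf t\subset\mf z$ to the projection of $\mf h$ in $\mf z$. Then $K\times\mf t$ is transitive on $(K\times\mf z)/\widetilde H$, with isotropy subgroup $K\cap\widetilde H$. We get a diffeomorphism
\begin{equation}\label{product}
M=\mf a\times\mf t\times P,\qquad P=K/(K\cap\widetilde H),
\end{equation}
in which $K$ acts linearly on $\mf a$, trivially on $\mf t$, and transitively on the closed manifold $P$.

\begin{lemma}\label{lemma-P}
If $\Ric=0$, then $P$ is a point.
\end{lemma}
\begin{proof}
Suppose $m=\dim P>0$. Notice that Lemma \ref{lemma-Bochner} applies to each nonzero $X\in\mf g$ with compact adjoint orbit.

If $\mf a=0$, it applies to any nonzero $X\in\mf k$. A primitive of $\xi$ then increases at a constant positive rate along the flow of $X$. This is impossible, since the orbits of $K$ are compact.

So $\mf a\neq0$. Choose an irreducible submodule $\mf b\subset\mf a$. By Schur's lemma, $\mf z$ acts on $\mf b$ either trivially or by the multiples of one complex structure. Hence the group $\Ad(G)|_{\mf b}$ is compact.

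Let $X\in\mf b\backslash\{0\}$ be arbitrary. By Lemma \ref{lemma-Bochner}, $g_X$ is Ricci-flat. It is complete, being uniformly equivalent to an invariant metric. It is preserved by the stabilizer of $X$ in $G$, which is cocompact. The Cheeger--Gromoll theorem gives
$$(M,g_X)=Y\times\mathbb{R}^j,$$
with $Y$ closed, simply connected and Ricci-flat. Since $Y$ and $P$ are homotopy equivalent, $\dim Y=m$. Ricci-flat Riemannian manifolds of dimension at most three are flat, so
\begin{equation}\label{four}
m\geq4.
\end{equation}
By Bochner's theorem, a Killing field on $Y$ is parallel. As $Y$ is closed and simply connected, it must be zero.

Suppose $W\in\mf k$ commutes with $X$. Then $W$ is a Killing field of $g_X$, so it comes from the factor $\mathbb{R}^j$. Its orbits are bounded, so its zero set is the product of $Y$ and a nonempty affine subspace. By (\ref{product}), this zero set is also the product of a vector space and the zero set $P^W$ of $W$ in $P$. Thus $H_m(P^W;\mathbb{Z}_2)\neq0$. Since $P^W$ is a disjoint union of closed submanifolds of $P$, we get $P^W=P$.

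Let $\mf k_1$ be the ideal of $\mf k$ complementary to the kernel of its action on $P$. We have shown that $[W,X]\neq0$ for all nonzero $W\in\mf k_1$ and $X\in\mf b$. A two-dimensional Abelian subalgebra of $\mf k_1$ would preserve a line or a plane in $\mf b$, and one of its nonzero elements would vanish there. So $\mf k_1$ has rank one, and $m\leq\dim\mf k_1=3$. This contradicts (\ref{four}).
\end{proof}

\subsection{Left invariant metric on a flat Lie group}
When $P$ is a point, the group $\mf a\rtimes\mf t$ acts simply transitively on $M$. We move the $\mf t$-fixed vectors of $\mf a$ into $\mf t$. It then remains to consider the group $G=\mf a\times\mf t$ with the product
\begin{equation}\label{group}
(x,s)(x',s')=(x+e^{\rho(s)}x',\,s+s').
\end{equation}
Here $\rho:\mf t\to\mf{so}(\mf a)$ is linear, the maps $\rho(s)$ commute, and their common kernel is zero. This group is unimodular, and the Euclidean metric of $\mf a\times\mf t=\mathbb{R}^n$ is left invariant.

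\begin{theorem}\label{thm-flat}
Every left invariant Finsler metric with $\Ric\geq0$ on the group (\ref{group}) is locally Minkowskian.
\end{theorem}

We fix such a metric, and prove the theorem with three lemmas. Asymptotic directions of geodesics play a similar role in the work of D. Burago and S. Ivanov on tori without conjugate points \cite{BI1994}.

\begin{lemma}\label{lemma-helix}
For each $y\in\mathcal{L}$ there are $w,z\in\mf a$ and $\sigma\in\mf t$ such that
\begin{equation}\label{helix}
c_y(t)=\big(tw+(e^{t\rho(\sigma)}-1)z,\ t\sigma\big).
\end{equation}
Moreover, $|c_y(t)-t(w,\sigma)|$ is bounded independently of $y$ and $t$.
\end{lemma}
\begin{proof}
Write $c_y(t)=(x(t),s(t))$, and identify all tangent spaces with $\mf a\oplus\mf t$ by these coordinates. Let $\Pi_t$ be the linear parallel translation from $c_y(t)$ back to $e$. It is an isometry for the fundamental tensors, so its Euclidean norm is bounded independently of $y$ and $t$.

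Each constant field $Z\in\mf a$ is a bounded Killing field, so $\Pi_tZ=Z$ by Lemma \ref{lemma-line}. For $v\in\mf t$, the field $\rho(v)x+v$ is also Killing. So by the same lemma,
$$\rho(v)x(t)+\Pi_tv=v+t\beta(v)$$
for some linear map $\beta$. The linear map $x\mapsto\rho(\cdot)x$ is injective, and $\Pi_t$ is bounded. Dividing by $t$ and letting $t\to\infty$, we see that $x(t)/t$ has a limit $w$, and that $\beta(v)=\rho(v)w$. Then $r(t)=x(t)-tw$ satisfies
$$\Pi_tv=v-\rho(v)r(t),$$
so it is uniformly bounded.

Since $\dot c_y$ is parallel, we have
$$y=\Pi_t\dot c_y(t)=\big(w+\dot r-\rho(\dot s)r,\ \dot s\big).$$
Hence $\dot s=\sigma$ is constant, and so is $\dot r-\rho(\sigma)r$. As $r$ is bounded, the latter constant is orthogonal to $\ker\rho(\sigma)$, so it can be written as $\rho(\sigma)z$. Together with $r(0)=0$, this gives $r(t)=(e^{t\rho(\sigma)}-1)z$.
\end{proof}

By Lemma \ref{lemma-helix}, $\Phi(y)=(w,\sigma)$ is the uniform limit of $c_y(t)/t$ on $\mathcal{L}$. So $\Phi$ is continuous. It is nowhere zero, because $d(e,c_y(t))=t$ for $t>0$. We get a continuous map
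$$\Psi=\Phi/|\Phi|:\mathcal{L}\to S^{n-1}.$$

\begin{lemma}\label{lemma-inj}
The map $\Psi$ is injective.
\end{lemma}
\begin{proof}
Suppose $\Phi(y')=\mu\Phi(y)$ with $\mu>0$. Then $c_{y'}(t)$ stays at bounded distance from $c_y(\mu t)$. Comparing their distances from $e$, we get $\mu=1$. So the two lines have the same $w$ and $\sigma$ in (\ref{helix}).

Choose $t_j\to+\infty$ with $e^{t_j\rho(\sigma)}\to1$, and put $\gamma_j=c_y(t_j)$. By (\ref{group}) and (\ref{helix}),
$$\gamma_j^{-1}c_y(t_j-1)\to c_y(-1),\qquad \gamma_j^{-1}c_{y'}(t_j+1)\to c_{y'}(1).$$
On the other hand, the triangle inequality gives
$$d\big(c_y(t_j-1),c_{y'}(t_j+1)\big)\geq d\big(e,c_{y'}(t_j+1)\big)-d\big(e,c_y(t_j-1)\big)=2.$$
So $d(c_y(-1),c_{y'}(1))\geq2$. The curve which follows $c_y$ on $[-1,0]$ and $c_{y'}$ on $[0,1]$ is therefore minimizing. It cannot have a corner, so $y=y'$.
\end{proof}

\begin{lemma}\label{lemma-surj}
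The map $\Psi$ is surjective.
\end{lemma}
\begin{proof}
For $y\in S$, let $l(y)\in(0,\infty]$ be the cut time of $c_y$. By Section \ref{section-2-3} and Poincar\'e recurrence, for almost every $y\in S$ the integral curve $y(t)$ of $-\eta$ through $y$ satisfies $y(t_j)\to y$ for some $t_j\to+\infty$. If in addition $l(y)=\infty$, then $c_{y(t_j)}$ is minimizing on $[-t_j,\infty)$, and in the limit $y\in\mathcal{L}$. So almost every $y\in S$ satisfies either $l(y)<\infty$ or $y\in\mathcal{L}$.

Suppose the compact set $\Psi(\mathcal{L})$ is not the whole sphere. Choose a closed cone $\mathcal{C}\subset\mathbb{R}^n$ with nonempty interior which is disjoint from $\Psi(\mathcal{L})$. Then the set
$$I(y)=\{t\geq0\,|\,t\leq l(y),\ c_y(t)\in\mathcal{C}\}$$
is bounded for almost every $y\in S$.

Bishop's comparison for the Jacobi equation shows that, for $t\leq l(y)$, the Jacobian of $(t,y)\mapsto c_y(t)$ with respect to the fundamental tensors is at most $t^{n-1}$. So its Euclidean Jacobian is at most $C_1t^{n-1}$ for a constant $C_1$. Every point of $\mathcal{C}$ is reached from $e$ by a minimizing geodesic. Hence, for some $C_2>0$ and all $r>0$,
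$$C_2r^n\leq\mathrm{vol}\{q\in\mathcal{C}\,|\,d(e,q)\leq r\}
\leq C_1\int_S\int_{I(y)\cap[0,r]}t^{n-1}\,dt\,dy.$$
After division by $r^n$, the right side tends to zero as $r\to\infty$, by dominated convergence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flat}]
By Lemmas \ref{lemma-inj} and \ref{lemma-surj}, the compact set $\mathcal{L}$ is homeomorphic to $S^{n-1}$. It lies in the $(n-1)$-sphere $S$, so $\mathcal{L}=S$ by invariance of domain. Lemma \ref{lemma-line} now shows that the Riemann curvature vanishes identically. By homogeneity, the Cartan tensor and its vertical derivative are bounded on the unit tangent bundle. So Akbar-Zadeh's theorem applies.
\end{proof}

\subsection{Proof of Theorem A and an application}\label{section-4-4}
\begin{proof}[Proof of Theorem A]
The universal cover of $(M,F)$ is homogeneous, so we may assume that $M$ is simply connected. In both cases of the theorem $\Ric\geq0$, and we have the decomposition (\ref{product}). If $\Ric=0$, then $P$ is a point by Lemma \ref{lemma-P}. If $M$ is contractible, then the closed manifold $P$ is contractible, and is again a point. So $F$ is a left invariant metric on a group of the form (\ref{group}), and Theorem \ref{thm-flat} ends the proof.
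\end{proof}

Huang's theorem implies that a non-Abelian nilpotent Lie group has no left invariant Einstein Finsler metric. Theorem A gives a much wider statement.

\begin{corollary}\label{cor}
Let $G/H$ be as in Theorem B and noncompact. Suppose $\mf g$ has a nonzero bounded adjoint orbit. Then every invariant Einstein Finsler metric on $G/H$ is locally Minkowskian. The hypothesis holds if $\mf g$ has nonzero center, or if all eigenvalues of all $\Ad(\gamma)$ have absolute value one.
\end{corollary}
\begin{proof}
Let $\Ric=\lambda F^2$. By homogeneity $\lambda$ is constant, and $\lambda\leq0$ by the Bonnet--Myers theorem. In the closure of a nonzero bounded orbit, choose $X$ which maximizes $F(X(o))$. Then $X\neq0$, and the function $F(X)$ attains its maximum at $o$. Lemma \ref{lemma-Bochner} gives $\lambda=0$, so Theorem A applies. The last sentence is clear for the center. In the other case, Burnside's argument in Lemma \ref{lemma-R} shows that the orbits in a minimal ideal are bounded.
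\end{proof}

\section{Left invariant metric with negative Ricci curvature}\label{section-5}

In this section we prove Theorem C. Let $G$ be unimodular, with a left invariant Finsler metric whose Cartan tensor is $C_y$. Differentiating the first equation in (\ref{eta}), we get $N_y=A_y-E_y$, where
\begin{eqnarray*}
g_y(A_yv,u)&=&\tfrac12g_y(y,[u,v]),\\
g_y(E_yv,u)&=&\tfrac12g_y([y,u],v)+\tfrac12g_y([y,v],u)+C_y(\eta(y),u,v).
\end{eqnarray*}
Here $A_y$ is skew-symmetric and $E_y$ is symmetric. We have $\tr E=D_\eta\tau$, with $\tau=\tfrac12\log\det(g_{ij})$. So (\ref{ricci-N}) becomes
\begin{equation}\label{ricci-AE}
\Ric=|A|^2-|E|^2-D_\eta(D_\eta\tau),
\end{equation}
with Hilbert--Schmidt norms taken for $g_y$.

For $\alpha,\beta>0$, consider the Lie algebra with
$$[e_2,e_3]=\alpha e_1,\qquad[e_3,e_1]=-\beta e_2,\qquad[e_1,e_2]=(\alpha-\beta)e_3.$$
It is the Lie algebra of $\mathrm{Sol}$ when $\alpha=\beta$, and of $SL(2,\mathbb{R})$ otherwise \cite{Mi1976}. Write $y=y_1e_1+y_2e_2+y_3e_3$. For the Riemannian metric $L_0=\tfrac12|y|^2$ in which this basis is orthonormal, (\ref{eta}) and (\ref{ricci-AE}) give
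$$\eta_0=\big(\alpha y_2y_3,\ \beta y_1y_3,\ -(\alpha+\beta)y_1y_2\big),\qquad\Ric_0=-2\alpha\beta y_3^2.$$
On the sphere $|y|=1$, this Ricci curvature is negative away from the equator $Q=\{y_3=0\}$.

For a smooth even function $f$ on $\mf g\backslash\{0\}$, homogeneous of degree two, $L_0+\epsilon f$ defines a reversible Minkowski norm when $\epsilon$ is small. Let $\mathcal{R}(f)$ be the derivative of its Ricci curvature at $\epsilon=0$. It is linear in $f$. We use the two functions
$$f_1=y_1^2y_2^2/|y|^2,\qquad f_2=y_3^4/|y|^2.$$

For $L_0+\epsilon f_1$, the fundamental tensor is $\mathrm{diag}(1,1+2\epsilon,1)$ at $\pm e_1$, and $\mathrm{diag}(1+2\epsilon,1,1)$ at $\pm e_2$. The field $\eta$ vanishes at these four points. So (\ref{ricci-AE}) gives
$$\Ric(\pm e_1)=\frac{\alpha^2-(\alpha+2\epsilon\beta)^2}{2(1+2\epsilon)},\qquad
\Ric(\pm e_2)=\frac{\beta^2-(\beta+2\epsilon\alpha)^2}{2(1+2\epsilon)}.$$
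Hence $\mathcal{R}(f_1)=-2\alpha\beta<0$ at $\pm e_1$ and $\pm e_2$.

The derivatives of $f_2$ of order at most three vanish on $Q$. So adding $\epsilon f_2$ to $L_0$ does not change $|A|^2-|E|^2$ on $Q$. The function $\tau$ is zero for $L_0$, and its first variation is $\tfrac12\Delta f_2=6y_3^2/|y|^2+O(y_3^4)$. Therefore
$$\mathcal{R}(f_2)=-12(D_{\eta_0}y_3)^2=-12(\alpha+\beta)^2y_1^2y_2^2\quad\mbox{on }Q.$$
This is negative on $Q$ except at $\pm e_1$ and $\pm e_2$.

By compactness, $\mathcal{R}(f_1+bf_2)<0$ on $Q$ for a sufficiently large constant $b$, and hence on a closed neighborhood of $Q$. For small $\epsilon>0$, the Ricci curvature
$$\Ric_0+\epsilon\mathcal{R}(f_1+bf_2)+O(\epsilon^2)$$
is then negative on this neighborhood. It is also negative on the rest of the sphere, where $\Ric_0$ is negative and bounded away from zero. So the reversible metric
$$F^2=|y|^2+2\epsilon\,\frac{y_1^2y_2^2+b\,y_3^4}{|y|^2}$$
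has $\Ric<0$, which proves Theorem C.\qed

\end{document}
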